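\documentclass[11pt]{article}

\usepackage[centering,margin=1.2in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmK}{\mathrm{K}}
\newcommand{\rmS}{\mathrm{S}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Burn}{\mathrm{Burn}}
\newcommand{\Cr}{\mathrm{Cr}}
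\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sign}{\mathrm{sign}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\codim}{codim}
\renewcommand{\phi}{\varphi}

\title{\bf Homological stability fails for the Cremona groups in every degree and over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Adding a variable embeds each Cremona group into the next. We prove that, over every field and in every positive degree, the induced map in homology is neither injective nor surjective from three variables on. The failure persists with rational coefficients. Over every field, the kernel and the cokernel have infinite rank in all degrees at least two from four variables on. Over the complex numbers, they have infinite rank in all positive degrees from eight variables on. We also show that, over every field, all higher homotopy groups of the infinite loop space that represents the stable homology have infinite rank.

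\section{Introduction}

For a field~$F$, the Cremona group~$\Cr_n(F)$ consists of the $F$--automorphisms of the field $F(x_1,\dots,x_n)$. We regard it as a discrete group. An automorphism extends to one more variable by fixing that variable, and this gives homomorphisms
\[
\sigma_{d,n}\colon\rmH_d(\Cr_n(F);\bbZ)\longrightarrow\rmH_d(\Cr_{n+1}(F);\bbZ).
\]
Homological stability in degree~$d$ would mean that these are isomorphisms for large~$n$, as happens for many other families of automorphism groups~\cite{RWW}.

Szymik~\cite{Szymik} proved that~$\sigma_{1,n}$ is neither injective nor surjective for~$F=\bbC$ and~$n\geqslant3$. The classes in the kernel found there have order two, and they are detected by the homomorphisms to~$\bbZ/2$ of Blanc, Lamy, and Zimmermann~\cite{BLZ}. The cokernel is detected by homomorphisms of Blanc, Schneider, and Yasinsky~\cite{BSY}. Both constructions rest on the Sarkisov program in characteristic zero. Lin and Shinder~\cite{LS2} have since extended the failure of surjectivity to all fields of characteristic zero. These results all concern degree one. In higher degrees, the closest work is He's study~\cite{He} of the second homology of the plane Cremona group.

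Our first result, Theorem~\ref{thm:integral} in the main text, removes the restrictions on the field and on the degree.

\begin{theorem}\label{thm:A}
Let~$F$ be any field and~$d\geqslant1$. The kernel of~$\sigma_{d,n}$ is not finitely generated for any~$n\geqslant3$, and the cokernel is not finitely generated for any~$n\geqslant2$.
\end{theorem}

Neither bound can be lowered in this generality. For algebraically closed~$F$, the groups~$\Cr_1(F)$ and~$\Cr_2(F)$ are perfect, so~$\sigma_{1,2}$ is injective and~$\sigma_{1,1}$ is surjective.

One could still hope for stability modulo torsion in higher degrees, or for injectivity modulo torsion. Theorems~\ref{thm:rational} and~\ref{thm:degree_one} rule this out.

\begin{theorem}\label{thm:B}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item Let~$F$ be any field and~$d\geqslant2$. If~$d$ is even, the kernel of~$\sigma_{d,n}$ has infinite rank for all~$n\geqslant3$, and the cokernel has infinite rank for all~$n\geqslant2$. If~$d$ is odd, the same holds for~$n\geqslant4$ and~$n\geqslant3$, respectively.
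\item If~$F$ is algebraically closed of characteristic zero, the kernel of~$\sigma_{1,n}$ has infinite rank for all~$n\geqslant8$.
\end{enumerate}
\end{theorem}

In the situation of~(b), the cokernel has infinite rank by~\cite{LS2}. For~$F=\bbC$ and~$n\geqslant8$, therefore, kernel and cokernel have infinite rank in every positive degree. We do not settle the rational question in degree one in positive characteristic, nor for the kernel over general fields of characteristic zero, and we do not claim that the bounds on~$n$ in odd degrees are optimal.

The stable homology~$\colim_n\rmH_*(\Cr_n(F);\bbZ)$ is the homology of a component of an infinite loop space, the K-theory of the groupoid~$\calR_F^\times$ formed by the Cremona groups. It is shown in~\cite[Sec.~5]{Szymik} that~$\rmK_1(\calR_F^\times)$ is rationally non-zero when~$F$ is infinite. Theorem~\ref{thm:stable} reaches all higher homotopy groups and includes the finite fields.

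\begin{theorem}\label{thm:C}
For every field~$F$ and every~$d\geqslant1$, the group~$\rmK_d(\calR_F^\times)$ has infinite rank.
\end{theorem}

Section~\ref{sec:tools} contains two elementary tools. The first extends the commutator argument of~\cite{Szymik} to higher degrees. The second produces cohomology classes from commensurated sets. In Section~\ref{sec:integral}, we construct a forest on which the Cremona group acts, together with an almost invariant orientation. Its edges correspond to links of conic bundles of the kind counted in~\cite{BLZ}. In place of the minimal model program, we use a variant of Sarkisov's rigidity criterion~\cite{Sarkisov}, which we prove in all characteristics. In Section~\ref{sec:rational}, the edge stabilisers supply rational classes. In Section~\ref{sec:one}, we refine the motivic invariant of Lin and Shinder~\cite{LS1} and apply it to a stably rational, irrational variety. Section~\ref{sec:stable} treats the stable homology.

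Throughout, $k$ is an algebraic closure of~$F$. The inclusions~$\Cr_n(F)\leqslant\Cr_n(k)$ commute with stabilisation. We construct cycles over~$F$ and cocycles over~$k$.

\section{Cycles and cocycles}\label{sec:tools}

\subsection{Cycles that die}

Pairwise commuting elements~$g_1,\dots,g_d$ of a group~$G$ define a class
\[
\langle g_1,\dots,g_d\rangle=\sum_{\pi\in\rmS_d}\sign(\pi)\,[g_{\pi(1)}|\dots|g_{\pi(d)}]\in\rmH_d(G;\bbZ),
\]
the image of the fundamental class of~$\bbZ^d$. On this class, a cup product of homomorphisms~$\chi_1,\dots,\chi_d$ takes the value~$\det(\chi_i(g_j))$.

For~$b\in F(x_1,\dots,x_{n-1})^\times$, the \textit{dilation}~$\delta_b\in\Cr_n(F)$ sends~$x_n$ to~$bx_n$ and fixes the other variables.

\begin{lemma}\label{lem:die}
Let~$b_1,\dots,b_q\in F(x_1,\dots,x_{n-1})^\times$ with~$q\geqslant1$, and let~$\phi\in\Cr_{n-1}(F)$ fix all of them. Then~$\langle\delta_{b_1},\dots,\delta_{b_q}\rangle$ and~$\langle\delta_{b_1},\dots,\delta_{b_q},\phi\rangle$ vanish in the homology of~$\Cr_{n+1}(F)$.
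\end{lemma}

\begin{proof}
Define~$g$ by~$x_n\mapsto x_nx_{n+1}$ and~$h$ by~$x_{n+1}\mapsto b_1x_{n+1}$, with all other variables fixed. Both lie in the centraliser~$Z$ of~$\delta_{b_2},\dots,\delta_{b_q},\phi$, and~$\delta_{b_1}=g^{-1}hgh^{-1}$. Thus~$\langle\delta_{b_1}\rangle=0$ in~$\rmH_1(Z;\bbZ)$. Each of the two classes is the image of the cross product of~$\langle\delta_{b_1}\rangle$ with a fundamental class under a homomorphism~$Z\times\bbZ^j\to\Cr_{n+1}(F)$, so it vanishes.
\end{proof}

\subsection{Cocycles from commensurated sets}

Let~$G$ act on a set~$\calX$. A subset~$\calP\subseteq\calX$ is \textit{commensurated} if it differs from each of its translates by a finite set. Then the difference of indicator functions
\[
c(g)=1_{g\calP}-1_{\calP}
\]
is a $1$--cocycle with values in~$\bbZ[\calX]$. Suppose that we are given classes~$\alpha_e\in\rmH^{d-1}(G_e;\bbQ)$ on the stabilisers of the points~$e\in\calX$, and that they correspond to each other under conjugation. By Shapiro's lemma, they assemble to a class~$\alpha\in\rmH^{d-1}(G;\bbQ^{\calX})$. The pairing of~$\bbZ[\calX]$ with~$\bbQ^\calX$ gives a class
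\begin{equation}\label{eq:xi}
\xi=c\cup\alpha\in\rmH^d(G;\bbQ).
\end{equation}

\begin{lemma}\label{lem:xi}
\leavevmode
\begin{enumerate}[\upshape(a)]
\item The class~$\xi$ vanishes on every subgroup that preserves~$\calP$.
\item If~$g_1,\dots,g_d$ commute, and~$g_2,\dots,g_d$ preserve~$\calP$ and fix the support of~$c(g_1)$ pointwise, then
\[
\xi\langle g_1,\dots,g_d\rangle=\sum_e c(g_1)(e)\cdot\alpha_e\langle g_2,\dots,g_d\rangle.
\]
\item Suppose that classes~$\xi_m$ are obtained from pairwise disjoint invariant subsets~$\calX_m\subseteq\calX$ and the sets~$\calP\cap\calX_m$. Then every homology class is annihilated by almost all~$\xi_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
In~(a), the cocycle~$c$ itself vanishes. In~(b), only the permutations with~$\pi(1)=1$ contribute, and they give the stated sum with~$\alpha_{g_1^{-1}e}$ in place of~$\alpha_e$. Since~$g_1$ centralises the other elements, this makes no difference. For~(c), a homology class comes from a finitely generated subgroup, and such a subgroup preserves~$\calP\cap\calX_m$ for almost all~$m$.
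\end{proof}

We use~(c) to obtain infinite rank. If~$\xi_m(z_m)\not=0$ for infinitely many~$m$, then the matrix~$(\xi_l(z_m))$ becomes triangular with non-zero diagonal after passing to a subsequence.

\section{Failure of injectivity and surjectivity}\label{sec:integral}

This section is devoted to the following statement, which is Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:integral}
For any field~$F$, any~$d\geqslant1$, and any~$n\geqslant3$, neither the kernel of~$\sigma_{d,n}$ nor the cokernel of~$\sigma_{d,n-1}$ is finitely generated.
\end{theorem}

We fix~$n\geqslant3$ and write~$K=k(x_1,\dots,x_n)$,~$R=k(x_1,\dots,x_{n-1})$, and~$G=\Cr_n(k)$.

\subsection{A forest}

A \textit{valuation} of a function field over~$k$ always means the order of vanishing along a prime divisor on a normal model. Its restriction to a subfield containing~$k$ is trivial or a multiple of a valuation. By Zariski's lemma~\cite[Lem.~2.45]{KM}, a valuation becomes a divisor after its centre has been blown up finitely many times.

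Let~$u$ be a valuation of a field of transcendence degree~$r$. We write~$u(\omega)$ for the order of a rational pluricanonical form~$\omega$ along~$u$. For~$z_1,\dots,z_r$ in the valuation ring~$\calO_u$, the Leibniz rule gives
\begin{equation}\label{eq:order}
u(dz_1\wedge\dots\wedge dz_r)\geqslant\max\{0,u(z_1)-1\}.
\end{equation}
If the centre of~$u$ on a smooth model has codimension at least two, then the $r$--forms that are regular at the centre have positive order along~$u$.

For a valuation~$\nu$, let~$W(\nu)$ be the $k$--vector space of the $4$--canonical forms~$\omega$ such that~$\nu(\omega)\geqslant-1$ and~$u(\omega)\geqslant0$ for all other valuations~$u$ of the same field.

\begin{lemma}\label{lem:W}
If~$r\geqslant2$ and~$\nu$ is given by a smooth hypersurface~$\Gamma\subset\bbP^r$, then we have~$W(\nu)=\rmH^0(\bbP^r,4K_{\bbP^r}+\Gamma)$.
\end{lemma}

\begin{proof}
We only need to check that a section~$\omega$ has~$u(\omega)\geqslant0$ when the centre of~$u$ is a proper subvariety of~$\Gamma$. Choose \'etale co-ordinates there such that~$z_1$ defines~$\Gamma$. The two facts above give~$u(\omega)\geqslant4\max\{1,u(z_1)-1\}-u(z_1)\geqslant0$.
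\end{proof}

\begin{definition}
A \textit{ruling} is a subfield of~$K$ of the form~$E=gR$ with~$g\in G$. A pair~$(E,\nu)$ of a ruling and a valuation of it is \textit{admissible} if no ruling other than~$E$ contains all ratios of non-zero elements of~$W(\nu)$.
\end{definition}

The group~$G$ permutes the admissible pairs. No ruling contains another one. Therefore, by Lemma~\ref{lem:W}, every smooth hypersurface of degree greater than~$4n$ in~$\bbP^{n-1}$ gives an admissible pair~$(R,\nu)$. Conversely, admissibility forces~$W(\nu)\not=0$, and the divisor of a $4$--canonical form on~$\bbP^{n-1}$ has degree~$-4n$. Hence, for any choice of co-ordinates on~$E$,
\begin{equation}\label{eq:hypersurface}
\text{every admissible~$\nu$ is a hypersurface of degree at least~$4n$ in~$\bbP^{n-1}$.}
\end{equation}

Let~$(E,\nu)$ be admissible, and let~$a$ be a uniformiser for~$\nu$. Each~$x$ with~$K=E(x)$ defines a Gauss valuation~$\nu_x$ of~$K$ by~$\nu_x(\sum c_ix^i)=\min\nu(c_i)$. These valuations are the vertices of the Bruhat--Tits tree of~$\PGL_2(E)$ at~$\nu$; see~\cite[Ch.~II]{Serre}. Its oriented edges are the triples
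\[
e=(E,\nu_x,\nu_{x/a}),
\]
and we call~$x$ a \textit{co-ordinate} for~$e$. The other co-ordinates for~$e$ are~$(c_1x+ac_2)/(c_3x+c_4)$, where all~$c_i$ lie in~$\calO_\nu$ and~$c_1,c_4$ are units. The reverse edge~$\bar e$ has the co-ordinate~$a/x$. Let~$\calX$ be the $G$--set of the oriented edges of the trees of all admissible pairs.

\subsection{An inequality of Sarkisov type}

A \textit{linear system} is a non-zero finite-dimensional $k$--subspace~$V\subset K$. We write~$w(V)$ for the minimum of a valuation~$w$ on~$V$. If~$K=E(x)$, we can multiply~$V$ by an element of~$K^\times$ so that it consists of polynomials in~$E[x]$ without a common factor. Then we say that~$V$ is \textit{normalised for~$x$}. The maximal degree of these polynomials is
\begin{equation}\label{eq:degree}
\mu_E(V)=-\sum_w\deg(w)\,w(V),
\end{equation}
where~$w$ runs through the places of~$K$ over~$E$. In particular, it does not depend on~$x$. It is zero only if all ratios of elements of~$V$ lie in~$E$.

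\begin{definition}
If~$V$ is normalised for a co-ordinate~$x$ of the edge~$e$, its \textit{slope} along~$e$ is
\[
s_e(V)=2\big(\nu_{x/a}(V)-\nu_x(V)\big)-\mu_E(V).
\]
\end{definition}

Write~$\mu=\mu_E(V)$. A change of the co-ordinate divides~$V$ by~$(c_3x+c_4)^\mu$, which is a unit for both valuations, so the slope is well-defined. Passing to~$a/x$ divides~$V$ by~$x^\mu$, and this shows~$s_{\bar e}(V)=-s_e(V)$. Both~$\mu_E$ and~$s_e$ are additive for the product~$VV'$ of linear systems, which is the span of the products of their elements.

The following result is modelled on Sarkisov's theorem~\cite{Sarkisov} that a standard conic bundle over~$S$ with discriminant~$\Delta$ is birationally rigid when~$4K_S+\Delta$ is effective.

\begin{proposition}\label{prop:rigid}
Let~$e\in\calX$ be an edge over the ruling~$E$, and let~$V$ be a linear system with~$s_e(V)=0$ and~$\mu_E(V)>0$. Then~$\mu_{E'}(V)>\mu_E(V)$ for every ruling~$E'\not=E$.
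\end{proposition}

\begin{proof}
Write~$\mu=\mu_E(V)$. Normalise~$V$ for a co-ordinate~$x$ of~$e$, and scale it so that~$\nu_x(V)=0$. Then~$\nu_{x/a}(V)=\mu/2$. As~$k$ is infinite, there are coprime polynomials~$P,Q\in V$ of degree~$\mu$ that both attain these two minima. For a non-zero~$\omega\in W(\nu)$, we use the resultant to define a $4\mu^2$--canonical form
\[
\eta=\Res(P,Q)^4\cdot\big((dx)^4\wedge\omega\big)^{\mu^2}
\]
on~$K$. We claim that
\begin{equation}\label{eq:claim}
w(\eta)\geqslant8\mu\,w(V)
\end{equation}
for every valuation~$w$ of~$K$. If~$w$ is trivial on~$E$, then both sides are~$-8\mu^2$ at~$x=\infty$ and zero elsewhere.

Otherwise,~$w$ restricts to~$\epsilon u$ for a valuation~$u$ of~$E$ and an integer~$\epsilon\geqslant1$. We work on the regular two-dimensional scheme~$\bbP^1_{\calO_u}$ with closed fibre~$\Phi$. Let~$A$ and~$B$ be the closures of the zero divisors of~$P$ and~$Q$ in~$\bbP^1_E$. The form~$\theta=\eta/(PQ)^{4\mu}$ does not change when~$P$ and~$Q$ are rescaled by elements of~$E^\times$. When they are primitive at~$u$, the valuation of their resultant is the intersection number~$A\cdot B$. Hence the divisor of~$\theta$ is
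\[
\big(4A\cdot B+\mu^2u(\omega)\big)\Phi-4\mu(A+B).
\]
Let~$\Sigma$ be the finite, possibly empty, sequence of closed points that have to be blown up until~$w$ becomes a divisor. For~$p\in\Sigma$, let~$q_p$ be the value of~$w$ on the maximal ideal of~$p$. That ideal contains a uniformiser for~$u$, so~$q_p\leqslant\epsilon$. For any closed or infinitely near point~$p$, let~$a_p$ and~$b_p$ be the multiplicities of the strict transforms of~$A$ and~$B$ at~$p$. They are at most~$\mu$, because~$A\cdot\Phi=B\cdot\Phi=\mu$. Since~$k$ is perfect, all schemes in the sequence are essentially smooth over~$k$, and each blow-up has discrepancy one. This gives
\[
w(\theta)=\epsilon\big(4A\cdot B+\mu^2u(\omega)\big)+4\sum_{p\in\Sigma}q_p(\mu^2-\mu a_p-\mu b_p).
\]
By Noether's formula,~$A\cdot B\geqslant\sum_pa_pb_p$, where the sum is over all closed and infinitely near points. If we set~$q_p=0$ for~$p\notin\Sigma$, we obtain
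\[
w(\theta)\geqslant\epsilon\mu^2u(\omega)+4\sum_p\big(\epsilon a_pb_p+q_p(\mu^2-\mu a_p-\mu b_p)\big).
\]
Each summand is at least~$q_p(\mu-a_p)(\mu-b_p)\geqslant0$. If~$u\not=\nu$, then~$u(\omega)\geqslant0$, and so~$w(\theta)\geqslant0$. If~$u=\nu$, then the point~$p$ given by~$a=x=0$ has~$a_p=b_p=\mu/2$. Its summand is~$\epsilon\mu^2/4$, whatever the value of~$q_p$, and~$\nu(\omega)\geqslant-1$ gives~$w(\theta)\geqslant0$ again. Thus~$w(\eta)\geqslant4\mu\,w(PQ)$, which proves~\eqref{eq:claim}.

Now let~$w$ run through the places of~$K$ over~$E'$. The divisor of~$\eta$ on~$\bbP^1_{E'}$ has degree~$-8\mu^2$, so~\eqref{eq:degree} and~\eqref{eq:claim} give
\[
8\mu\big(\mu_{E'}(V)-\mu\big)=\sum_w\deg(w)\big(w(\eta)-8\mu\,w(V)\big)\geqslant0.
\]
In the case of equality, the divisor of~$\eta$ on~$\bbP^1_{E'}$ is the same for every choice of~$\omega$. Then all ratios of elements of~$W(\nu)$ lie in~$E'$, and admissibility gives~$E'=E$.
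\end{proof}

\subsection{An almost invariant orientation}

\begin{lemma}\label{lem:finite}
Fix a ruling~$E$, a generator~$x$ of~$K$ over~$E$, and a linear system~$V$. Among the edges~$e\in\calX$ over~$E$ that point away from the vertex~$\nu_x$ of their tree, all but finitely many have~$s_e(V)=-\mu_E(V)$.
\end{lemma}

\begin{proof}
Up to replacing~$x$ by~$1/x$, a geodesic segment that starts at~$\nu_x$ has the vertices~$w_j=\nu_{(x-b)/a^j}$ for some~$b\in\calO_\nu$. It suffices to treat these segments. Normalise~$V$ for~$x$. The edge from~$w_j$ to~$w_{j+1}$ is an exception precisely if~$w_{j+1}(V)\not=w_j(V)$.

The function~$j\mapsto w_j(V)$ is a minimum of non-decreasing affine functions with integer coefficients. By concavity, all edges that precede an exception are exceptions. Write~$1=\sum f_iP_i$ with~$f_i\in E[x]$ and~$P_i\in V$. Then
\[
w_j(V)-w_0(V)\leqslant-\min_i\nu_x(f_i)-\nu_x(V).
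\]
The right-hand side bounds the depth of the subtree of exceptions, and it is zero for almost all admissible~$\nu$ by~\eqref{eq:hypersurface}. Finally, this subtree is locally finite. Indeed, if~$P\in V$ attains the minimum~$w_j(V)$, then the exceptions that start at~$w_j$ correspond to roots of the reduction of~$P$ at~$w_j$.
\end{proof}

An \textit{orientation} is a subset of~$\calX$ that contains exactly one edge from each pair~$\{e,\bar e\}$.

\begin{proposition}\label{prop:orientation}
There is an orientation~$\calP\subset\calX$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item It is commensurated by~$G$.
\item It is preserved by~$\Cr_{n-1}(k)$.
\item For~$b\in R^\times$, the orientations~$\calP$ and~$\delta_b\calP$ differ precisely along the geodesics from~$\nu_{x_n}$ to~$\nu_{bx_n}$ in the trees of the admissible pairs~$(R,\nu)$. These geodesics have length~$|\nu(b)|$.
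\end{enumerate}
\end{proposition}

\begin{proof}
Let~$V$ be the product of the span of~$1,x_1,\dots,x_{n-1}$ and the span of~$1,x_n$. We have~$\mu_E(V)\geqslant1$ for all rulings, with equality for both~$R$ and~$k(x_2,\dots,x_n)$. By Proposition~\ref{prop:rigid}, no slope of~$V$ is zero. Therefore,
\[
\calP=\{e\in\calX\mid s_e(V)<0\}
\]
is an orientation, and~$g\calP$ is obtained in the same way from~$gV$.

Suppose that~$\calP$ and~$g\calP$ differ at an edge~$e$ over~$E$. Then there are positive integers~$i$ and~$j$ with~$s_e(V^i(gV)^j)=0$, and Proposition~\ref{prop:rigid} gives
\begin{equation}\label{eq:minimal}
i\mu_E(V)+j\mu_E(gV)<i\mu_{E'}(V)+j\mu_{E'}(gV)\quad\text{for all }E'\not=E.
\end{equation}
Hence the points~$(\mu_E(V),\mu_E(gV))$ of the rulings~$E$ that occur in this way are distinct and pairwise incomparable in~$\mathbb{N}^2$. Every antichain in~$\mathbb{N}^2$ is finite, so only finitely many rulings occur. Over each of them, Lemma~\ref{lem:finite} for~$V$ and~$gV$ shows that the two orientations agree on almost all edges. This proves~(a).

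If~$g$ preserves~$R$, then the right-hand side of~\eqref{eq:minimal} for~$E'=R$ is~$i+j$, while the left-hand side is at least~$i+j$. Thus~$\calP$ and~$g\calP$ can only differ over~$R$. There, the first factor of~$V$ has slope zero, and the second has slope~$-1$ along the edges that point away from~$\nu_{x_n}$. These edges, therefore, make up~$\calP$ over~$R$. An element~$g\in\Cr_{n-1}(k)$ sends~$\nu_{x_n}$ to~$(g\nu)_{x_n}$, and~$\delta_b$ sends it to~$\nu_{bx_n}$. This gives~(b) and~(c).
\end{proof}

\subsection{A proof of Theorem~\ref{thm:integral}}

For each~$m>4n$ that is invertible in~$F$, the polynomial~$a_m=1+x_1^m+\dots+x_{n-1}^m$ defines a smooth hypersurface in~$\bbP^{n-1}$, and so an admissible pair~$(R,\nu_m)$. These pairs lie in different $G$--orbits, because the spaces~$W(\nu_m)$ have different dimensions.

Consider the trees of the pairs in the orbit of~$(R,\nu_m)$, and let~$\chi_m(g)\in\bbZ/2$ count the unoriented edges in these trees on which~$\calP$ and~$g\calP$ differ. By Proposition~\ref{prop:orientation}, this defines a homomorphism~$\chi_m\colon G\to\bbZ/2$ that vanishes on~$\Cr_{n-1}(k)$. The hyperplane at infinity is not admissible by~\eqref{eq:hypersurface}, so~$\chi_l(\delta_{a_m})$ is non-zero if and only if~$l=m$.

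It follows that the cup products~$\chi_{m_1}\cup\dots\cup\chi_{m_d}$ for~$m_1<\dots<m_d$ are dual to the classes~$\langle\delta_{a_{m_1}},\dots,\delta_{a_{m_d}}\rangle$ in~$\rmH_d(\Cr_n(F);\bbZ)$. These classes lie in the kernel of~$\sigma_{d,n}$ by Lemma~\ref{lem:die}, and the cup products vanish on the image of~$\sigma_{d,n-1}$. Thus, both groups in the theorem map onto infinite-dimensional vector spaces over~$\bbZ/2$.\qed

\section{Rational failure in higher degrees}\label{sec:rational}

We now use the stabilisers of the edges to prove Theorem~\ref{thm:B}(a).

\begin{theorem}\label{thm:rational}
Let~$F$ be any field and~$d\geqslant2$. Assume~$n\geqslant3$ if~$d$ is even, and~$n\geqslant4$ if~$d$ is odd. Then the kernel of~$\sigma_{d,n}$ and the cokernel of~$\sigma_{d,n-1}$ have infinite rank.
\end{theorem}

The substitution~$x_n\mapsto1/x_n$ conjugates every dilation to its inverse. Dilations alone, therefore, only give torsion classes in odd degrees. For those degrees, we add a translation on a curve of genus one that has no inversion.

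\subsection{A cubic curve}

\begin{lemma}\label{lem:cubic}
There is a smooth plane cubic~$\calC$ over~$F(s,t)$ with the following properties. Its function field is purely transcendental over~$F(s)$, its $j$--invariant is transcendental over~$k$, it has no point over~$k(s,t)$, and it has a translation~$\phi$ of infinite order that is defined over~$F(s,t)$.
\end{lemma}

\begin{proof}
Let~$\tau$ be a root of the separable Eisenstein polynomial~$T^3+sT+s$, and let~$N$ be the norm of~$X+\tau Y+\tau^2Z$. The curve~$N=0$ is a triangle, whose vertices form a closed point~$p$ of degree three over~$F(s)$. Let~$\Lambda$ be the $F[s]$--module of the cubic forms over~$F[s]$ that vanish at~$p$. The set~$(N+s^3\Lambda)\times s^3\Lambda$ is Zariski dense in the space of pairs of cubic forms through~$p$.

We choose a pair~$(f,g)$ in this set such that the two cubics are smooth, have different $j$--invariants, meet transversally, and span a pencil all of whose geometric members are integral. These conditions are open. They hold for a general pair of cubics, as the non-integral cubics have codimension two. They can also be met through~$p$, since we can move three non-collinear base points to the vertices of the triangle over an algebraic closure.

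Let~$\calC$ be given by~$f+tg=0$. Its function field is~$F(s,X/Z,Y/Z)$, and its $j$--invariant is not constant in~$t$. On a primitive triple over~$k[s,t]_{(s)}$, the form~$N$ has $s$--adic valuation at most two. Since~$f+tg\equiv N$ modulo~$s^3$, there is no point over~$k(s,t)$.

Let~$\phi$ be the translation by the class of a line section minus~$p$. Geometrically, on the blow-up of the nine base points, this class extends to~$D=H-e_1-e_2-e_3$, where~$H$ is the class of a line and the~$e_i$ lie over~$p$. If~$\phi$ had finite order, then a multiple of~$D$ would be vertical, and so a multiple of the fibre class. This contradicts~$D^2=-2$.
\end{proof}

We record two consequences. A plane cubic with a divisor of degree prime to three has a rational point, by Riemann--Roch. Hence~$\calC$ has no point over any extension of degree prime to three of a purely transcendental extension of~$k(s,t)$. Moreover,
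\begin{equation}\label{eq:translation}
\text{over such a field, every automorphism of~$\calC$ is a translation.}
\end{equation}
Indeed, any other automorphism would act as~$-1$ on the Jacobian, because~$j\not=0,1728$, and its fixed scheme would be a divisor of degree four.

\subsection{Admissible pairs with small stabilisers}

We set up the two parities together. If~$d$ is even, let~$r=n-1$ and~$R_0=R$, let~$\rho\colon B\to\bbP^r$ be the identity, and let~$\Delta$ be the hyperplane at infinity.

If~$d$ is odd, let~$r=n-2$. We identify the function field of~$\calC$ with~$F(x_1,x_2,x_3)$, where~$x_1=s$, so that~$\phi\in\Cr_3(F)\leqslant\Cr_{n-1}(F)$. Then~$R$ is the function field of~$\calC$ over
\[
R_0=k(s,t,x_4,\dots,x_{n-1})=k(\bbP^r).
\]
Let~$\rho\colon B\to\bbP^r$ be the closure of~$\calC$ in~$\bbP^2\times\bbP^r$. Let~$\Delta$ be a hypersurface that contains the hyperplane at infinity, and outside which~$\rho$ is a smooth family of cubics.

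In both cases~$r\geqslant2$, and we write~$B^\circ=\rho^{-1}(\bbP^r\setminus\Delta)$. Poonen~\cite{Poonen} has shown that, for every field~$F$, every~$r\geqslant2$, and every~$m\geqslant5$, there is a smooth hypersurface~$\Gamma_m\subset\bbP^r$ of degree~$m$ over~$F$ that has no non-trivial automorphism over~$k$. Let~$a_m$ be its affine equation. For~$m>\deg(\Delta)$, the divisor of~$a_m$ on~$B^\circ$ is prime, and it defines a valuation~$\nu_m$ of~$R$ with~$\nu_m(a_m)=1$.

\begin{lemma}\label{lem:stabiliser}
The following statements hold for all large~$m$.
\begin{enumerate}[\upshape(a)]
\item The pair~$(R,\nu_m)$ is admissible.
\item The~$\nu_m$ lie in different orbits of~$\Aut(R|k)$, and the stabiliser of~$\nu_m$ is~$\Aut(R|R_0)$.
\item The function~$a_m$ is a unit for every other valuation in the orbit of~$\nu_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that the ratios of the elements of~$W(\nu_m)$ generate the field~$R_0$. For even~$d$, this follows from Lemma~\ref{lem:W}. Let~$d$ be odd. The forms in~$W(\nu_m)$ are regular on the generic fibre of~$\rho$, which has genus one, so their ratios lie in~$R_0$.

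To construct such forms, fix an integer~$l$ and a section~$\beta$ of~$\Omega^1_{B/\bbP^r}\otimes\rho^*\calO(l)$ that is non-zero on the generic fibre and is a multiple of an equation~$h$ of~$\Delta$. For a section~$\omega'$ of~$\calO(4K_{\bbP^r}+\Gamma_m)\otimes\calO(-4l)$, consider~$\omega=\beta^4\wedge\omega'$. This form is regular at every valuation~$u$ whose centre does not lie over~$\Gamma_m$. For the other~$u$, choose \'etale co-ordinates~$z_i$ on the base such that~$z_1$ defines~$\Gamma_m$, and put~$\zeta=\beta\wedge dz_1\wedge\dots\wedge dz_r$. Then
\[
u(\omega)\geqslant4u(\zeta)-u(z_1)\qquad\text{and}\qquad u(\zeta)\geqslant u(h)+u(z_1)-1,
\]
the latter by~\eqref{eq:order}. Thus~$u(\omega)\geqslant0$, unless~$u(z_1)=1$ and~$u(h)=0$. In that case, the centre lies on the smooth variety~$B^\circ$. Either~$u=\nu_m$ and~$u(\omega)\geqslant-1$, or the centre has codimension at least two and~$u(\zeta)\geqslant1$. Hence~$\omega\in W(\nu_m)$. The ratios of these forms generate~$R_0$ once~$m>4(r+1+l)$.

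(a) Suppose that a ruling~$E'$ contains~$R_0$. For odd~$d$, the inclusion~$R\subset K$ defines a map from~$\bbP^1_{E'}$ to~$\calC$, and this map is constant. So~$R\subseteq E'$ for either parity, which means~$E'=R$.

(b) An automorphism of~$R$ that sends~$\nu_m$ to~$\nu_{m'}$ sends~$W(\nu_m)$ to~$W(\nu_{m'})$. So it preserves~$R_0$, where it sends the valuation of~$\Gamma_m$ to that of~$\Gamma_{m'}$. By Lemma~\ref{lem:W}, we have~$m=m'$, and the automorphism of~$R_0$ preserves a complete very ample linear system on~$\bbP^r$. It is, therefore, a linear automorphism of~$\bbP^r$ that preserves~$\Gamma_m$, and so it is trivial. Conversely, the group~$\Aut(R|R_0)$ is trivial or consists of translations by~\eqref{eq:translation}. Translations extend to smooth proper models over discrete valuation rings, so they fix~$\nu_m$.

(c) By~\eqref{eq:hypersurface}, the orbit consists of hypersurfaces of~$\bbP^{n-1}$. Only finitely many hypersurfaces of~$\bbP^{n-1}$ fail to be divisors on~$B^\circ$. By~(b), the orbit of~$\nu_m$ avoids them for large~$m$. On~$B^\circ$, the divisor of~$a_m$ is~$\nu_m$.
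\end{proof}

\subsection{A proof of Theorem~\ref{thm:rational}}

Fix a large~$m$, write~$\nu=\nu_m$ and~$a=a_m$, and let~$\kappa$ be the residue field of~$\nu$. Let~$q$ be the odd one of the numbers~$d-1$ and~$d-2$.

The function~$x_1$ is not constant on~$\Gamma_m$. We can, therefore, choose distinct monic irreducible polynomials~$b_1,\dots,b_q\in F[x_1]$, and for each~$b_i$ a prime divisor on~$\Gamma_m\setminus\Delta$ along which it vanishes. The preimages of these divisors under~$\rho$ define valuations~$v_i$ of~$\kappa$ such that~$v_i(b_j)\not=0$ if and only if~$i=j$. The~$v_i$ are invariant under~$\Aut(R|R_0)$, again because translations extend to smooth proper models. Set
\[
z_m=
\begin{cases}
\langle\delta_a,\delta_{b_1},\dots,\delta_{b_q}\rangle&\text{if $d$ is even,}\\
\langle\delta_a,\delta_{b_1},\dots,\delta_{b_q},\phi\rangle&\text{if $d$ is odd.}
\end{cases}
\]
This class lies in the kernel of~$\sigma_{d,n}$ by Lemma~\ref{lem:die}.

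Let~$e=(R,\nu_{ax_n},\nu_{x_n})$ be the edge with the co-ordinate~$y=ax_n$. Its stabiliser~$G_e$ acts on~$R$ through~$\Aut(R|R_0)$ by Lemma~\ref{lem:stabiliser}. It also acts on the residue field~$\kappa(y)$ of~$\nu_y$, where it preserves~$\kappa$ and the place~$y=0$. Let~$\lambda(g)\in\kappa^\times$ be the value of~$g(y)/y$ at that place. We have~$\lambda(gh)=\lambda(g)\cdot g(\lambda(h))$, so the maps
\[
\lambda_i=v_i\circ\lambda\colon G_e\longrightarrow\bbZ
\]
are homomorphisms. For odd~$d$, the group~$\Aut(R|R_0)$ is abelian and~$\phi$ has infinite order, so there is also a homomorphism~$\psi\colon G_e\to\Aut(R|R_0)\to\bbQ$ with~$\psi(\phi)=1$. The elements~$\delta_{b_j}$ and~$\phi$ lie in~$G_e$, and
\[
\lambda_i(\delta_{b_j})=v_i(b_j),\qquad\lambda_i(\phi)=0,\qquad\psi(\delta_{b_j})=0.
\]
Let~$\alpha_e\in\rmH^{d-1}(G_e;\bbQ)$ be the cup product of~$\lambda_1,\dots,\lambda_q$ and, for odd~$d$, of~$\psi$. We transport it to the orbit~$\calX_m$ of~$e$. Then~\eqref{eq:xi}, applied to~$\calP\cap\calX_m$, gives a class~$\xi_m\in\rmH^d(G;\bbQ)$. It vanishes on~$\Cr_{n-1}(k)$ by Proposition~\ref{prop:orientation}(b).

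We evaluate~$\xi_m$ on~$z_m$. The involution~$x_n\mapsto1/(ax_n)$ exchanges~$e$ and~$\bar e$, inverts the dilations, and commutes with~$\phi$. By Proposition~\ref{prop:orientation}(c) and Lemma~\ref{lem:stabiliser}(c), we have~$c(\delta_a)=\pm(e-\bar e)$ on~$\calX_m$. The zeros and poles of the~$b_j$ are hyperplanes, so the~$\delta_{b_j}$ preserve~$\calP$ by~\eqref{eq:hypersurface}. The element~$\phi$ preserves~$\calP$ as well. Lemma~\ref{lem:xi}(b) now gives
\[
\xi_m(z_m)=\pm\big(1-(-1)^q\big)\prod_{i=1}^qv_i(b_i)\not=0.
\]
The orbits~$\calX_m$ are disjoint. By Lemma~\ref{lem:xi}(c), infinitely many of the~$z_m$ are linearly independent, even modulo the image of~$\sigma_{d,n-1}$.\qed

\section{Rational failure in degree one}\label{sec:one}

In this section, the field~$F=k$ is algebraically closed of characteristic zero.

\begin{theorem}\label{thm:degree_one}
For all~$n\geqslant8$, the kernel of~$\sigma_{1,n}$ has infinite rank.
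\end{theorem}

Let~$\Burn_j$ be the free abelian group on the birational classes of $j$--dimensional varieties. The motivic invariant~$c_{\mathrm{LS}}(f)\in\Burn_{n-1}$ of a birational map~$f$ in dimension~$n$ is the sum of the exceptional divisors of~$f^{-1}$ minus the sum of those of~$f$; see~\cite{LS1}. We will show that it has a canonical quotient by~$[\bbP^1]$. This quotient detects a failure of cancellation that disappears after one stabilisation.

\subsection{Counting centres of blow-ups}

All blow-ups here have smooth irreducible centres~$Z$ of codimension at least two in smooth $n$--dimensional varieties. We write~$\{Z\}=[Z\times\bbP^{\codim(Z)-2}]\in\Burn_{n-2}$. By the weak factorisation theorem~\cite{AKMW}, every birational map between smooth complete varieties is a composition of such blow-ups and their inverses.

\begin{proposition}\label{prop:gamma}
For a weak factorisation of~$f$, let~$\gamma(f)\in\Burn_{n-2}$ be the sum of the classes~$\{Z\}$ of the centres that are blown up, minus the sum for the centres onto which a divisor is blown down. Then~$\gamma(f)$ does not depend on the factorisation.
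\end{proposition}

\begin{proof}
Let~$w$ be a valuation with a centre on a smooth variety~$X$. If~$w$ is a divisor on~$X$, set~$\ell_X(w)=0$. Otherwise, blow up the centre of~$w$ repeatedly, each time in a neighbourhood of its generic point, until~$w$ becomes a divisor. Set~$\ell_X(w)=\{T\}$ for the last centre~$T$ that is blown up.

We claim that~$\ell_{X'}(w)=\ell_X(w)$ if~$X'\to X$ is the blow-up along~$Z$ and~$w$ is not its exceptional divisor. We argue by induction on the discrepancy of~$w$ over~$X$. Let~$T$ be the centre of~$w$ on~$X$. If~$T\not\subseteq Z$ or~$T=Z$, the claim holds by definition. Otherwise, we shrink~$X$ so that~$T\subsetneq Z$ is smooth, and we let~$X_1$ be the blow-up along~$T$. The blow-up~$X''$ of the product of the ideals of~$T$ and~$Z$ has two descriptions. It is the blow-up of~$X_1$ along the strict transform of~$Z$. It is also the blow-up of~$X'$ along the preimage~$T'$ of~$T$, which is a projective bundle over~$T$.

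If~$w$ is the exceptional divisor of~$X_1\to X$, it is also that of~$X''\to X'$, and
\[
\ell_X(w)=\{T\}=\{T'\}=\ell_{X'}(w).
\]
If not, then~$w$ is the exceptional divisor of neither~$X''\to X_1$ nor~$X''\to X'$. Its discrepancies over~$X_1$ and~$X'$ are smaller than that over~$X$. The definition and the induction hypothesis give~$\ell_X(w)=\ell_{X_1}(w)=\ell_{X''}(w)=\ell_{X'}(w)$. This proves the claim.

Now use~$f\colon X\dashrightarrow Y$ to identify the function fields. Applying the claim to each step of a factorisation gives
\[
\gamma(f)=\sum_w\big(\ell_X(w)-\ell_Y(w)\big),
\]
with only finitely many non-zero terms. The right-hand side does not involve the factorisation.
\end{proof}

It follows that~$\gamma$ is additive under composition, and hence invariant under conjugation by birational maps. For any smooth projective variety~$Y$, we read off from a factorisation that
\begin{equation}\label{eq:gamma}
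c_{\mathrm{LS}}(f)=\gamma(f)\cdot[\bbP^1]\qquad\text{and}\qquad\gamma(f\times\id_Y)=\gamma(f)\cdot[Y].
\end{equation}

\subsection{A proof of Theorem~\ref{thm:degree_one}}

We use two results from the literature. The first is~\cite[Thm.~1.2]{LS2}. For~$m\geqslant4$, compose~$c_{\mathrm{LS}}\colon\Cr_m(k)\to\Burn_{m-1}$ with the map that sends a variety to the base of its maximal rationally connected fibration. Then the image contains a subgroup of~$\Burn_{m-2}$ that is unbounded, and in particular not finitely generated. Let~$\gamma'(f)$ be the part of~$\gamma(f)$ that is supported on non-uniruled varieties. By~\eqref{eq:gamma}, this result implies that
\[
\gamma'\colon\Cr_m(k)\longrightarrow\Burn_{m-2}
\]
has an image of infinite rank. As~$\gamma'$ vanishes on~$\Cr_{m-1}(k)$, it also gives the infinite rank of the cokernel of~$\sigma_{1,m-1}$ that was mentioned in the introduction.

The second result is due to Beauville, Colliot-Th\'el\`ene, Sansuc, and Swinnerton-Dyer~\cite{BCSS}, with an improvement by Shepherd-Barron~\cite{SB}: there is an irrational complex threefold~$X$, which can be defined over~$\overline\bbQ$, such that~$X\times\bbP^2$ is rational. Rationality is not affected by extensions of algebraically closed fields. Thus, one of~$X$ and~$X\times\bbP^1$ has a smooth projective model~$Y$ over~$k$ that is irrational, while~$Y\times\bbP^1$ is rational. Let~$r\leqslant4$ be its dimension, and put~$m=n-r\geqslant4$.

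We fix birational maps from~$\bbP^m\times\bbP^r$ and~$\bbP^m\times Y$ to~$\bbP^n$, and define a homomorphism
\[
z\colon\Cr_m(k)\longrightarrow\rmH_1(\Cr_n(k);\bbZ),\qquad z(f)=\langle f\times\id_{\bbP^r}\rangle-\langle f\times\id_Y\rangle.
\]
Since~$Y\times\bbP^1$ is birational to~$\bbP^r\times\bbP^1$, the two elements become conjugate in~$\Cr_{n+1}(k)$. So~$z$ takes values in the kernel of~$\sigma_{1,n}$. By~\eqref{eq:gamma},
\[
\gamma(z(f))=\gamma(f)\cdot\big([\bbP^r]-[Y]\big).
\]

Let~$W$ and~$Z$ be varieties of dimension~$m-2$, with~$W$ not uniruled, and let~$Y'$ be~$Y$ or~$\bbP^r$. Suppose that~$Z\times Y'$ is birational to~$W\times\bbP^r$. As~$Y'$ is rationally connected, the resulting map to~$W$ factors through~$Z$. Since~$k(W)$ is algebraically closed in~$k(W\times\bbP^r)$, we get~$k(W)=k(Z)$. Then~$Y'$ is rational over~$k(Z)$, and so over~$k$, by specialisation to a general point of~$Z$. This excludes~$Y'=Y$.

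Therefore, the coefficient of~$[W\times\bbP^r]$ in~$\gamma(z(f))$ is the coefficient of~$[W]$ in~$\gamma(f)$. In other words,~$\gamma'$ factors through~$z$, and the image of~$z$ has infinite rank.\qed

\section{Stable homology}\label{sec:stable}

We return to an arbitrary field~$F$. The groupoid~$\calR_F^\times$ is the disjoint union of the Cremona groups, with the symmetric monoidal structure given by the block sums~$\Cr_m(F)\times\Cr_n(F)\to\Cr_{m+n}(F)$.

\begin{theorem}\label{thm:stable}
For all~$d\geqslant1$, the vector space~$\rmK_d(\calR_F^\times)\otimes\bbQ$ is infinite-dimensional.
\end{theorem}

Group completion identifies~$\colim_n\rmH_*(\Cr_n(F);\bbQ)$, with the product induced by the block sums, with the homology ring of~$\Omega_0^\infty\rmK(\calR_F^\times)$; see~\cite[Sec.~5]{Szymik}. By the Milnor--Moore theorem~\cite{MM}, this is the free graded-commutative algebra on the higher rational homotopy groups. It is, therefore, enough to find infinitely many independent linear forms on the stable homology in degree~$d$ that vanish on products of classes of positive degree.

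\subsection{Detecting indecomposable classes}

Let~$L$ be a function field over~$k$ with the following property:
\begin{equation}\label{eq:no_lines}
\text{for every field~$N\supseteq k$, every $k$--embedding~$L\to N(z)$ has its image in~$N$.}
\end{equation}
We say that a function field~$N$ is \textit{of type~$L$} if~$N(z_1,\dots,z_i)\cong L(z_1,\dots,z_j)$ for some~$i$ and~$j$. By~\eqref{eq:no_lines}, the resulting copy of~$L$ lies in~$N$ and does not depend on the isomorphism. It is algebraically closed in~$N$, and it is preserved by all automorphisms of~$N$.

The group~$\Cr_n(k)$ acts on the valuations of~$k(x_1,\dots,x_n)$, and the set of hypersurfaces of~$\bbA^n$ is commensurated. This action comes from~\cite{CC}, and its relation to the motivic invariant is explained in~\cite{GLU}. Let~$\calX_n$ be the set of the valuations whose residue field is of type~$L$, and let~$\calP_n\subseteq\calX_n$ consist of the hypersurfaces of~$\bbA^n$ among them. Each stabiliser maps to~$\Aut(L|k)$, canonically up to conjugation. By~\eqref{eq:xi}, any class~$\alpha\in\rmH^{d-1}(\Aut(L|k);\bbQ)$ then defines classes~$\xi^{(n)}\in\rmH^d(\Cr_n(k);\bbQ)$. For~$d=1$, these are sums of coefficients of the motivic invariant, as used in~\cite{Szymik}. For larger~$d$, they are in the spirit of the first differential in Zakharevich's spectral sequence~\cite{Zakharevich}.

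\begin{lemma}\label{lem:primitive}
The restriction of~$\xi^{(m+n)}$ to~$\Cr_m(k)\times\Cr_n(k)$ is~$\xi^{(m)}\times1+1\times\xi^{(n)}$. Hence these classes define a linear form~$\xi_L$ on the stable homology that vanishes on products of classes of positive degree.
\end{lemma}

\begin{proof}
Taking products with~$\bbA^n$ and~$\bbA^m$, respectively, embeds~$\calX_m$ and~$\calX_n$ equivariantly into~$\calX_{m+n}$. If~$g$ restricts to an isomorphism~$U\to U'$ between open subsets of~$\bbA^m$, then~$g\times\id$ restricts to an isomorphism~$U\times\bbA^n\to U'\times\bbA^n$, and similarly for the second factor. This shows~$c(g,h)=c(g)+c(h)$ in~$\bbZ[\calX_m]\oplus\bbZ[\calX_n]$. The second factor fixes every valuation in~$\calX_m$ and acts trivially on the copy of~$L$ in its residue field. So the contribution of~$\calX_m$ is pulled back from the first factor, and the same argument applies to~$\calX_n$.
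\end{proof}

\subsection{Producing classes}

We use isomorphisms between tori that come from different permutation bases of the same lattice. Examples of such bases are due to Scott~\cite{Scott}, and Prasad~\cite{Prasad} has applied them to tori. The following version suits our purpose.

\begin{lemma}\label{lem:sets}
For~$\Pi=(\bbZ/6)^2$, there are finite $\Pi$--sets~$X$ and~$Y$ with~$\bbZ[X]\cong\bbZ[Y]$ as $\Pi$--modules, such that~$X$ has exactly one free orbit and~$Y$ has none.
\end{lemma}

\begin{proof}
For~$p=2,3$, let~$\Pi_p=(\bbZ/p)^2$. Let~$A_p$ consist of one free $\Pi_p$--orbit and~$p$ fixed points, and let~$B_p$ be the disjoint union of the~$p+1$ quotients of~$\Pi_p$ of order~$p$. After inverting~$p$, both permutation modules are the sum of~$p+1$ trivial modules and the augmentation ideals of these quotients. So there is an equivariant map~$\bbZ[A_p]\to\bbZ[B_p]$ that becomes invertible over~$\bbZ[1/p]$. On this two-term complex, a power of~$p$ is equivariantly null-homotopic. On the tensor product of the two complexes, this holds for a power of~$2$ and a power of~$3$, and so for the identity. The tensor product is, therefore, split exact. We can take
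\[
X=(A_2\times A_3)\sqcup(B_2\times B_3)\qquad\text{and}\qquad Y=(A_2\times B_3)\sqcup(B_2\times A_3).\qedhere
\]
\end{proof}

Next, we construct the field~$L$. By~\cite{Poonen}, there are smooth plane curves~$C_0,\dots,C_{2d-2}$ over~$F$ without non-trivial geometric automorphisms, whose degrees are distinct, at least five, and congruent to~$2$ modulo~$3$. On~$C_i$, one of the two affine co-ordinates defines a separable map~$u_i$ to the line. Its degree is~$\deg(C_i)$ or~$\deg(C_i)-1$, so it is prime to three. Let
\[
L_0=F(C_0^{12}\times C_1\times\dots\times C_{2d-2}).
\]
Let~$M_0\subset L_0$ be generated over~$F$ by~$u_1,\dots,u_{2d-2}$ and the elementary symmetric functions in the twelve copies of~$u_0$. The extension~$L_0|M_0$ is finite and separable.

For~$1\leqslant i\leqslant d-1$, let~$\calC_i$ be the cubic of Lemma~\ref{lem:cubic} with~$(s,t)=(u_{2i-1},u_{2i})$, and let~$\phi_i$ be its translation. Let~$M$ and~$L$ be the function fields of~$\calC_1\times\dots\times\calC_{d-1}$ over~$M_0$ and~$L_0$, respectively. The field~$M$ is purely transcendental over~$F$. The group~$\rmS_{12}$ acts on~$L$ over~$M$ by permuting the copies of~$C_0$, and we fix an embedding~$\Pi\leqslant\rmS_{12}$. We keep the same letters for these fields after extending the constants to~$k$.

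\begin{lemma}\label{lem:L}
Over~$k$, the field~$L$ satisfies~\eqref{eq:no_lines} and has the following properties.
\begin{enumerate}[\upshape(a)]
\item For a non-trivial subgroup~$H\leqslant\Pi$, the fixed field~$L^H$ is not of type~$L$.
\item There are homomorphisms~$\psi_i\colon\Aut(L|k)\to\bbQ$ that are dual to~$\phi_1,\dots,\phi_{d-1}$.
\item Curves~$C_0$ of different degrees, with the other curves fixed, give non-isomorphic fields~$L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maps from the line to smooth curves of positive genus are constant. Applying this first to the~$C_i$ and then to the~$\calC_i$ gives~\eqref{eq:no_lines}.

Let~$\iota\colon L\to L$ be a $k$--embedding such that~$L$ is separable over~$\iota(L)$. Maps from curves of genus one to curves of higher genus are constant, so~$\iota(L_0)\subseteq L_0$. This defines a separable dominant rational self-map of a product of curves of genus at least two. Non-constant maps between such curves are rigid, so each component of the self-map factors through a projection. By dominance, these projections are distinct, and by the Riemann--Hurwitz formula, the maps between the factors are isomorphisms. Hence~$\iota$ acts on~$L_0$ as an element of~$\rmS_{12}$. The same reasoning shows that an isomorphism between two of the fields~$L$ matches their curves, which is~(c).

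If~$L^H$ is of type~$L$, then it equals its copy of~$L$, because the transcendence degrees agree. This gives an embedding~$\iota$ with image~$L^H$. Then~$L_0\subseteq L^H$, and~$H$ is trivial. This proves~(a).

We have also seen that~$\Aut(L|k)=\Aut(L|L_0)\rtimes\rmS_{12}$. Birational self-maps of a torsor under an abelian variety are automorphisms. The~$\calC_i$ are geometrically pairwise non-isogenous, as their $j$--invariants are algebraically independent. So~$\Aut(L|L_0)$ is the product of their automorphism groups over~$L_0$. The field~$L_0$ has degree prime to three over a purely transcendental extension of~$k(u_{2i-1},u_{2i})$, and~\eqref{eq:translation} shows that~$\Aut(L|L_0)$ is abelian. The~$\phi_i$ are linearly independent in it and fixed by~$\rmS_{12}$. Averaging dual linear forms over~$\rmS_{12}$ gives~(b).
\end{proof}

\subsection{A proof of Theorem~\ref{thm:stable}}

Let~$\xi_L$ be the linear form that belongs to~$\alpha=\psi_1\cup\dots\cup\psi_{d-1}$, where~$\alpha=1$ if~$d=1$. We show that it is non-zero on the stable homology over~$F$.

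The $\Pi$--set~$X$ of Lemma~\ref{lem:sets} defines an \'etale algebra over~$L_0^\Pi$, with one factor~$L_0^H$ for each orbit~$\Pi/H$. Its unit group is the torus over~$L_0^\Pi$ with character module~$\bbZ[X]$. Let~$T_X$ be the Weil restriction of this torus to~$M_0$, and define~$T_Y$ in the same way. By the lemma,~$T_X\cong T_Y$. After choosing $M_0$--bases of the two algebras, both tori are open subsets of an affine space~$\bbA^j_{M_0}$. The isomorphism thus defines an element
\[
f\in\Cr_j(M_0)\leqslant\Cr_j(M)\leqslant\Cr_{m+j}(F),
\]
where~$m$ is the transcendence degree of~$M$, and also that of~$L$. The~$\phi_i$ act on~$M$ over~$M_0$. If we let them fix the~$j$ new co-ordinates, they commute with~$f$.

A hypersurface of the form~$D\times\bbA^j\subset\bbA^m\times\bbA^j$ is not of type~$L$, as~$\dim(D)<m$. Therefore,~$\calP_{m+j}$ is the set of the hypersurfaces of type~$L$ in~$\bbA^j_M$. The~$\phi_i$ preserve this set. The map~$f$ matches the members that meet~$T_X$ with those that meet~$T_Y$.

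The complement of each torus is geometrically a union of hyperplanes. Over~$M$, it has one irreducible component for each orbit~$\Pi/H$, and the function field of that component is purely transcendental over~$L^H$. By Lemmas~\ref{lem:sets} and~\ref{lem:L}(a), exactly one component for~$T_X$ is of type~$L$, and none for~$T_Y$ is. So~$c(f)$ is, up to sign, a single valuation: that component or its translate under~$f^{\pm1}$. The~$\phi_i$ fix the component and act on its copy of~$L$ by the given translations. Lemma~\ref{lem:xi}(b) gives
\[
\xi_L\langle f,\phi_1,\dots,\phi_{d-1}\rangle=\pm1.
\]

Finally, let the degree of~$C_0$ vary. By Lemma~\ref{lem:L}(c), the corresponding sets of valuations are disjoint in every dimension. By Lemma~\ref{lem:xi}(c), infinitely many of the forms~$\xi_L$ are linearly independent. They vanish on products by Lemma~\ref{lem:primitive}, and this completes the proof.\qed

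\end{document}
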